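# Demoulin and $B_\infty$ Toda solitons vs. relativistic Calogero–Moser mirror pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every coupling $c\in(0,\pi/2)$, we identify the $N$-soliton solutions of the $B_\infty$ Toda lattice with the mirror-symmetric motions of a hyperbolic relativistic Calogero–Moser system of $N$ particles and $N$ antiparticles of negative mass. The case $c=\pi/6$ gives the Demoulin solitons, for which Nimmo and Ruijsenaars asked whether a particle description exists. We also prove a converse to their theorem on Tzitzeica solitons: with positive masses and real positions, the Calogero–Moser tau-function has the $B_\infty$ symmetry only for $c=\pi/3$, and only on their submanifold. With complex positions, their formula extends to all $c=\pi/l$, each soliton being an $l$-body cluster. As an application, the Demoulin $N$-soliton solution is shown to be singular on exactly $N$ disjoint timelike curves.

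**Contents.** 1 Introduction. 2 Lax matrices, flows and self-duality. 3 $B_\infty$ solitons vs. mirror pairs. 4 The converse theorem. 5 Complex positions and $l$-body clusters. 6 Singular world lines. 7 The $N=1$ case. 8 Concluding remarks. Appendix A: The flows.

## 1 Introduction

The Demoulin system
$$(\ln h)_{uv}=h-\frac1{h\tilde h},\qquad (\ln \tilde h)_{uv}=\tilde h-\frac1{h\tilde h}\tag{1.1}$$
originates in the projective geometry of surfaces [2]. For $h=\tilde h=e^\Psi$ it reduces to the Tzitzeica equation $\Psi_{uv}=e^\Psi-e^{-2\Psi}$. Both are relativistic wave equations, with time $t=u-v$ and space coordinate $y=u+v$. Both arise from the 2D Toda lattice
$$\partial_u\partial_v\ln\tau_n=1-h_n,\qquad h_n=\tau_{n+1}\tau_{n-1}/\tau_n^2,\tag{1.2}$$
by imposing the $B_\infty$ symmetry $\tau_{1-n}=\tau_n$ and a period in $n$. Period 3 gives the Tzitzeica equation. Period 6 gives (1.1), with $h=h_1=\tau_2/\tau_1$ and $\tilde h=h_3=\tau_2/\tau_3$.

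The solitons we study are those obtained by Nimmo and Ruijsenaars [1] from the Kyoto solitons [3]. Fix $c\in(0,\pi/2)$ and put
$$m=2\sin c,\quad \zeta_n=e^{i(1-2n)c},\quad \alpha(x)=1+\frac{\sin^2c}{\sinh^2(x/2)},\quad \beta(x)=1-\frac{\sin^2c}{\cosh^2(x/2)}.$$
The parameters range over $\mathcal P=\{(\xi,\theta)\in\mathbb R^{2N}\mid\theta_N<\dots<\theta_1\}$, where $\xi_j$ is $q_j/2$ in the notation of [1]. For $I,I'\subset\{1,\dots,N\}$ write $\xi_I=\sum_{j\in I}\xi_j$ and $\alpha[I,I']=\prod_{j\in I,k\in I'}\alpha(\theta_j-\theta_k)$, and likewise for $\beta$. Set
$$\tau(z)=\sum_{I,I'}z^{|I|-|I'|}e^{\xi_I+\xi_{I'}}\left(\frac{\alpha[I,I^c]\,\alpha[I',I'^c]}{\beta[I,I'^c]\,\beta[I^c,I']}\right)^{1/2}.\tag{1.3}$$
The $N$-soliton tau-function $\tau_n(u,v)$ is $\tau(\zeta_n)$ with $\xi_j$ replaced by
$$\xi_j(u,v)=\xi_j-m(ve^{\theta_j}+ue^{-\theta_j}).\tag{1.4}$$
By [1, Sections 2 and 3], it is real, solves (1.2), has the $B_\infty$ symmetry, and has period $l$ when $c=\pi/l$. By [1, Section 6], one also has
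$$\tau(\zeta_0)=\rho^2,\qquad \rho=\sum_Ie^{\xi_I}\big(\alpha[I,I^c]/\beta[I,I^c]\big)^{1/2}.\tag{1.5}$$

On the particle side, let $M=N_++N_-\ge1$. Assign charge $\epsilon_j=1$ to the first $N_+$ bodies (particles) and $\epsilon_j=-1$ to the others (antiparticles). The phase space $\Omega=\Omega(N_+,N_-)$ consists of the points $Q=(x,p)\in\mathbb R^{2M}$ whose positions decrease strictly within each charge. It carries the form $\sum dx_j\wedge dp_j$. Let $w_{jk}$ be $\alpha(x_j-x_k)$ for like charges and $\beta(x_j-x_k)$ for unlike charges, and let $V_j=\prod_{k\ne j}w_{jk}^{1/2}$. We consider two pairs of Hamiltonians,
$$S_\pm=\sum_je^{\pm p_j}V_j,\qquad \tilde S_\pm=\sum_j\epsilon_je^{\pm p_j}V_j.\tag{1.6}$$
The first defines the *standard* system [4, 6]. The second arises from it by shifting the antiparticle momenta by $i\pi$, so that antiparticles get negative mass. We call it the *signed* system. Space-time translations act by
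$$Q(u,v)=\exp\big(m(uS_--vS_+)\big)Q,\tag{1.7}$$
with tildes in the signed case, and boosts shift all momenta equally. The dual Lax matrix is
$$A=\mathrm{diag}(a_1,\dots,a_M),\qquad a_j=\epsilon_je^{x_j}.$$

The main result of [1] is as follows.

**Theorem NR** ([1, Theorem 4.1]). *Let $c=\pi/3$. The standard system on $\Omega(2N,N)$ has a Poincaré-invariant submanifold $\Omega_P\simeq\mathcal P$ on which $\det(1+\zeta_nA(Q(u,v)))=\tau_n(u,v)$.*

Its proof uses the action-angle map of [6] and is tied to $c=\pi/3$. The authors asked whether the Demoulin solitons, which have $c=\pi/6$, can also be related to these systems. We answer this question in three parts.

First, a correspondence with real particle motions exists for every $c$. It uses the signed system with $2N$ bodies, on the explicit submanifold
$$\Omega_{\rm m}=\{Q\in\Omega(N,N)\mid x^-_{N+1-j}=-x_j^+,\ \ p^-_{N+1-j}=p^+_j,\ \ j=1,\dots,N\},\tag{1.8}$$
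where superscripts indicate charges. Thus each soliton is a particle together with its mirror image (Theorem 3.3).

Second, Theorem NR exhausts the standard system. For arbitrary $c$, $N_\pm$ and $Q$, the $B_\infty$ symmetry forces $c=\pi/3$ and $Q\in\Omega_P$, up to translation and charge conjugation (Theorem 4.3). This excludes the Demoulin solitons. It also excludes Tzitzeica breathers, which was stated without proof in [1, Section 7].

Third, if the positions may be complex, the formula of Theorem NR holds for every $c=\pi/l$, with $lN$ bodies of positive mass (Proposition 5.1).

Several of our tools are due to Ruijsenaars. The rank-one commutation relation and its use for self-duality come from [5]. The solution of the standard flows and the spectral analysis of the Lax matrix come from [6], and fusion from [7]. We reprove what we need, since we require it for the signed system and at all degenerate points. The idea of expressing solitons through the Lax matrix instead of its dual appears in [8], for another equation and $c=\pi/2$.

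Other work treats different reductions. Solitons of the untwisted affine Toda theories of type $A$ have been related to spin versions of the particle systems [9, 10]. Krichever and Zabrodin related their constrained Toda hierarchy to turning points of the particle dynamics [11], which is the closest analog of (1.8) known to us. Their Toda lattice of type B [12] leads to a deformed particle system [13]. The constraints in [11, 12] relate the two Toda Lax operators to each other, and are not the reflection $n\to1-n$.

Section 2 sets up the matrix formalism, and Sections 3–5 prove the three results in turn. Section 6 determines the singularities of the periodic solitons. Section 7 illustrates the correspondence for $N=1$, and Section 8 collects further remarks. The flows are integrated in Appendix A.

## 2 Lax matrices, flows and self-duality

Let $J=\mathrm{diag}(\epsilon_1,\dots,\epsilon_M)$ and $f_j=(e^{x_j+p_j}V_j)^{1/2}$. Define
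$$K_{jk}=\frac{im\,f_jf_k}{e^{ic}a_j-e^{-ic}a_k},\qquad L=JK.$$
Then $K$ is Hermitian and
$$e^{ic}AK-e^{-ic}KA=im\,ff^*.\tag{2.1}$$
Since $w_{jk}=1+m^2a_ja_k/(a_j-a_k)^2$, Cauchy's determinant identity gives the principal minors
$$\det L_I=\prod_{j\in I}e^{p_j}\prod_{j\in I,\,k\notin I}w_{jk}^{1/2},\qquad \det K_I=\det L_I\prod_{j\in I}\epsilon_j.\tag{2.2}$$
Hence $L$ and $K$ are invertible, with $(L^{\pm1})_{jj}=e^{\pm p_j}V_j$ and $(K^{\pm1})_{jj}=\epsilon_je^{\pm p_j}V_j$. In particular $S_\pm=\mathrm{Tr}\,L^{\pm1}$ and $\tilde S_\pm=\mathrm{Tr}\,K^{\pm1}$.

We write $\sim$ for simultaneous similarity of pairs of matrices. The class of $(A,L)$, or of $(A,K)$, determines $N_\pm$ and $Q$. Indeed, the simple spectrum of $A$ gives the charges and positions, and the diagonal of the second matrix in an eigenbasis of $A$ gives the momenta.

Call a pair $(A,X)$ *admissible* if $e^{ic}AX-e^{-ic}XA$ has rank one. If moreover $A$ is diagonal and $e^{ic}a_j\neq e^{-ic}a_k$ for all $j,k$, then
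$$X_{jk}=\frac{g_jg'_k}{e^{ic}a_j-e^{-ic}a_k}\tag{2.3}$$
for some vectors $g,g'$. When the diagonal entries of $X$ are nonzero, they therefore determine $X$ up to a diagonal similarity.

**Proposition 2.1.** *Let $X=L$ for the standard system and $X=K$ for the signed system. The two flows in (1.7) are complete and commute, and*
$$(A,X)(Q(u,v))\sim(AE,X),\qquad E=\exp\big(-m(vX+uX^{-1})\big),$$
*where the right-hand side is evaluated at $Q$.*

The proof is in Appendix A. Unlike the standard system with both charges present, the signed system is self-dual.

**Proposition 2.2.** *There is a real-analytic involution $Q\mapsto\hat Q=(\hat x,\hat p)$ of $\Omega$ such that*
$$(A(Q),K(Q))\sim(K(\hat Q)^t,A(\hat Q)).\tag{2.4}$$
*Along the signed flow, $\hat x$ is constant and*
$$\hat p_j(u,v)=\hat p_j-m\epsilon_j(ve^{\hat x_j}+ue^{-\hat x_j}).\tag{2.5}$$

*Proof.* The signs of the leading minors in (2.2) show that $K$ has signature $(N_+,N_-)$. In an orthonormal eigenbasis of $K$, with eigenvalues $\lambda_j$, equation (2.1) reads
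$$(e^{ic}\lambda_k-e^{-ic}\lambda_j)A_{jk}=im\,\hat f_j\overline{\hat f_k}.$$
The factor in parentheses is nonzero. If $\hat f_j=0$, a row of $A$ vanishes. If two eigenvalues coincide, two rows are proportional. Both are impossible because $A$ is invertible.

We can therefore order the basis and choose its phases so that $\hat f_j>0$, and so that
$$\lambda_j=\epsilon_je^{\hat x_j},\qquad \hat f_j^2=e^{\hat x_j+\hat p_j}V_j(\hat x)$$
define a point $\hat Q\in\Omega$. This gives (2.4). The point depends analytically on $Q$, since the spectrum is simple. Transposing (2.4) gives the same relation with $Q$ and $\hat Q$ exchanged, so the map is an involution.

Finally, by Proposition 2.1 the flow multiplies $A$ by $E$, which is diagonal in the above basis. Comparing diagonal entries gives (2.5). ∎

## 3 $B_\infty$ solitons vs. mirror pairs

In this section $N_+=N_-=N$, and we write points as $(x^+,x^-;p^+,p^-)$. The first step is to replace $I'$ in (1.3) by its complement. This moves the factors $\beta$ from the denominator to the numerator, where they occur in (2.2).

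**Proposition 3.1.** *For $(\xi,\theta)\in\mathcal P$ we have*
$$\tau(z)=\gamma\,z^{-N}\det\big(1+zL(\theta,\theta;\xi,-\xi)\big),\qquad \gamma=e^{\xi_1+\dots+\xi_N}\prod_{j,k=1}^N\beta(\theta_j-\theta_k)^{-1/2}.\tag{3.1}$$

*Proof.* Consider the principal minor with particle indices $I$ and antiparticle indices $I'^c$. It has size $N+|I|-|I'|$, and by (2.2) it equals
$$e^{\xi_I-\xi_{I'^c}}\big(\alpha[I,I^c]\,\alpha[I',I'^c]\,\beta[I,I']\,\beta[I^c,I'^c]\big)^{1/2}.$$
The product of $\beta[I,I']$, $\beta[I^c,I'^c]$, $\beta[I,I'^c]$ and $\beta[I^c,I']$ is $\prod_{j,k}\beta(\theta_j-\theta_k)$. So $\gamma$ times the minor is the coefficient of the $(I,I')$ term in (1.3). ∎

Next we identify the points whose duals occur in (3.1).

**Proposition 3.2.** *A point $Q$ belongs to $\Omega_{\rm m}$ if and only if $\hat Q=(\theta,\theta;\xi,-\xi)$ for some $(\xi,\theta)\in\mathcal P$.*

*Proof.* Let $\iota$ reverse all charges and positions, keeping the momenta. Let $\iota'$ reverse all charges and momenta, keeping the positions. After relabeling, both are involutions of $\Omega(N,N)$. The fixed set of $\iota$ is $\Omega_{\rm m}$, and that of $\iota'$ consists of the points $(\theta,\theta;\xi,-\xi)$.

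Multiply (2.1) on both sides by $A^{-1}$, or on both sides by $K^{-1}$, and transpose. This shows that $(-A^{-1},-K^t)$ and $(-A,-(K^{-1})^t)$ are admissible. Comparing diagonals and using (2.3), we get
$$(A,K)(\iota Q)\sim(-A^{-1},-K^t),\qquad (A,K)(\iota'Q)\sim(-A,-(K^{-1})^t).$$
Together with (2.4) this yields
$$(A,K)(\iota Q)\sim(-K(\hat Q)^{-1},-A(\hat Q))\sim(K(\iota'\hat Q)^t,A(\iota'\hat Q)).$$
Hence $\widehat{\iota Q}=\iota'\hat Q$, and the fixed sets correspond. ∎

Since $K$ is Hermitian and invertible, $\Sigma=K(K^2)^{-1/2}$ is a real-analytic matrix function on $\Omega$. We can now state the correspondence.

**Theorem 3.3.** *Let $c\in(0,\pi/2)$ and $N\ge1$. The submanifold $\Omega_{\rm m}$ is Poincaré invariant for the signed system. The map $Q\mapsto(\xi,\theta)$ of Proposition 3.2 is a real-analytic diffeomorphism from $\Omega_{\rm m}$ onto $\mathcal P$, and carries the flow to (1.4). The soliton tau-function is given by*
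$$\tau_n(u,v)=\gamma(u,v)\,\zeta_n^{-N}\det(1+\zeta_nA\Sigma)\big|_{Q(u,v)}.\tag{3.2}$$
*The soliton tau-function $\tau_n'$ obtained by replacing each $\xi_j$ by $\xi_j+i\pi/2$ is given by*
$$\tau_n'(u,v)=(2i)^N\gamma(u,v)\prod_{j=1}^N\big(\cos((2n-1)c)+i\sinh x_j^+(u,v)\big).\tag{3.3}$$
*Here $\gamma(u,v)$ is the constant in (3.1) with (1.4) substituted. It does not depend on $n$ and cancels from the fields $h_n$.*

*Proof.* The diffeomorphism property follows from Propositions 2.2 and 3.2. By (2.5), the flow preserves the form $\hat Q=(\theta,\theta;\xi,-\xi)$ and acts on $\xi$ by (1.4). Invariance under boosts is clear from (1.8).

The similarity (2.4) sends $\Sigma$ to the sign of $A(\hat Q)$, which is $J$. It therefore sends $A\Sigma$ to $K(\hat Q)^tJ=L(\hat Q)^t$. Now (3.2) follows from (3.1).

The shift of $\xi$ multiplies $\gamma$ by $i^N$. By (2.2), it turns the principal minors of $L(\hat Q)$ into those of $iK(\hat Q)$. The matrix $K(\hat Q)$ is similar to $A(Q)$, whose eigenvalues are $e^{x_j^+}$ and $-e^{-x_j^+}$. Since
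$$(1+ize^x)(1-ize^{-x})=z(z+z^{-1}+2i\sinh x),$$
we obtain (3.3). ∎

For $c=\pi/6$, formula (3.2) gives the real-valued Demoulin solitons of [1]. Formula (3.3) gives the solitons of the real form $\tilde h=\bar h$ of (1.1), in terms of the positions alone:
$$h=\prod_{j=1}^N\frac{\sinh x_j^+}{\sinh x_j^+-i\sqrt3/2}.$$

## 4 The converse theorem

We now turn to the standard system, with arbitrary $N_\pm$. Put $G=JA$, which is positive definite, and $g=Jf$. Then
$$e^{ic}AL-e^{-ic}LA=im\,gf^*,\qquad L^*J=JL.\tag{4.1}$$
By the second relation, the spectrum of $L$ and its Jordan structure are invariant under complex conjugation. Moreover, if $L\psi=\lambda\psi$, then $(J\psi)^*$ is a left eigenvector with eigenvalue $\bar\lambda$.

**Lemma 4.1.** *Each eigenvalue $\lambda$ of $L$ satisfies $|\arg\lambda|\le c$ and has a single Jordan block. Its eigenvector $\psi$ satisfies $f^*\psi=0$ if and only if $\arg\lambda=-c$. In that case:*

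*(a) $\lambda$ and $\bar\lambda$ are simple, and $A\psi$ is an eigenvector for $\bar\lambda$.*

*(b) In a Jordan basis containing $\psi$ and $A\psi$, the $\psi$-column and the $A\psi$-row of $A$ vanish, except for their common entry, which is 1.*

*(c) The entry $b$ of $A$ in the $\psi$-row and $A\psi$-column is positive.*

*Proof.* Placing the first relation in (4.1) between $\psi^*J$ and $\psi$ gives
$$2\,\mathrm{Im}(e^{ic}\lambda)\,\psi^*G\psi=m|f^*\psi|^2.$$
Thus $\mathrm{Im}(e^{ic}\lambda)\geq0$, and the same holds for $\bar\lambda$. This gives the sector and the criterion for $f^*\psi=0$. For $\arg\lambda>-c$ the functional $f^*$ is injective on the eigenspace, which is therefore one-dimensional. The case $\arg\lambda=-c$ follows by conjugation.

Now let $\lambda=\kappa e^{-ic}$ with $\kappa>0$, and normalize $\psi^*G\psi=1$. Applying (4.1) to $\psi$ gives $LA\psi=\bar\lambda A\psi$. Hence $(G\psi)^*$ and $(J\psi)^*$ are left eigenvectors for $\lambda$ and $\bar\lambda$. They take the value 1 on $\psi$ and $A\psi$, respectively. So both eigenvalues are simple, and these left eigenvectors are the corresponding coordinate functionals. This proves (a), and (b) follows from $(J\psi)^*A=(G\psi)^*$.

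Finally, placing (4.1) between $(G\psi)^*$ and $A\psi$ gives $2\kappa b\sin2c=m|f^*A\psi|^2$. The right-hand side is positive, since $\arg\bar\lambda\ne-c$. ∎

We organize the spectrum into *constituents* of two kinds:

- an eigenvalue $\lambda$ with $|\arg\lambda|<c$, to which we assign degree 1 and momentum $(P_+,P_-)=(\lambda,\lambda^{-1})$;
- a boundary pair $\kappa e^{\pm ic}$, to which we assign degree 2 and momentum $2\cos c\,(\kappa,\kappa^{-1})$.

All these momenta have components with positive real part. The degree and momentum of a collection of constituents, with repetitions allowed, are defined by addition.

**Lemma 4.2.** *The function $\det(1+zAE)$ is a finite sum over collections of constituents. A collection of degree $d$ and momentum $(P_+,P_-)$ contributes*
$$z^dR(u,v)\,e^{-m(vP_++uP_-)},$$
*where $R$ is a polynomial. For a single boundary pair, $R=-b\neq0$. For a single interior eigenvalue of multiplicity $\mu$, $R$ is nonzero and has degree $\mu-1$ in $v$.*

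*Proof.* In a Jordan basis of $L$, the Cauchy–Binet formula gives
$$\det(1+zAE)=\sum_{|I|=|I'|}z^{|I|}\det A_{I,I'}\det E_{I',I}.$$
The last factor vanishes unless $I$ and $I'$ contain equally many vectors from each Jordan block. In that case it is a polynomial times $\exp(-m\sum_{j\in I}(v\lambda_j+u/\lambda_j))$. If $I$ contains exactly one member of a boundary pair, then $A_{I,I'}$ has a zero row or column by Lemma 4.1(b). This proves the expansion, and also $R=-b$ for a single pair.

Let $\Pi$ be the spectral projection for an interior eigenvalue $\lambda$. Its contribution is $z\,\mathrm{Tr}(AE\Pi)$. Multiplying (4.1) on the right by $L^{-1}E\Pi$ and taking the trace gives
$$\mathrm{Tr}(AE\Pi)=f^*L^{-1}E\Pi g.$$
Hence $R$ has degree at most $\mu-1$ in $v$, and the coefficient of $v^{\mu-1}$ is a nonzero multiple of $f^*(L-\lambda)^{\mu-1}\Pi g$. The matrix $(L-\lambda)^{\mu-1}\Pi$ is a nonzero multiple of $\psi(J\psi')^*$, where $\psi$ and $\psi'$ are eigenvectors for $\lambda$ and $\bar\lambda$. So the coefficient is a nonzero multiple of $(f^*\psi)\overline{(f^*\psi')}$, which is nonzero by Lemma 4.1. ∎

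For $\nu\in\mathbb C^*$ define
$$T_n(u,v)=\det\big(1+\nu\zeta_nA(Q(u,v))\big)=\det(1+\nu\zeta_nAE).\tag{4.2}$$
The constant $\nu$ allows for any choice of origin for $n$ and for the positions. For real $\nu$, let $Q_\nu$ be the point obtained from $Q$ by replacing $a_j$ by $\nu a_j$ and keeping the momenta. This is a translation, combined with charge conjugation if $\nu<0$. By (2.3), $(A,L)(Q_\nu)\sim(\nu A,L)$.

**Theorem 4.3.** *Let $c\in(0,\pi/2)$, $\nu\in\mathbb C^*$ and $Q\in\Omega(N_+,N_-)$ be arbitrary. For the standard flow, the following are equivalent.*

*(i) The fields $h_n=T_{n+1}T_{n-1}/T_n^2$ satisfy $h_{1-n}=h_n$ for all $n$.*

*(ii) $T_0=T_1$ identically in $(u,v)$.*

*(iii) $c=\pi/3$, $\nu$ is real, and $Q_\nu\in\Omega_P\subset\Omega(2N,N)$ for some $N$.*

*Proof.* Theorem NR shows that (iii) implies (i).

Assume (i). By Lemma 4.1, $T_n\to1$ as $u,v\to+\infty$, uniformly in $n$. For large $u,v$, the sequence $\ln(T_{1-n}/T_n)$ is therefore bounded, and by (i) its second difference vanishes. So it is constant. It changes sign under $n\to1-n$, hence it is zero. Analyticity in $(u,v)$ gives (ii).

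Now assume (ii). In $T_0-T_1$, a term of degree $d$ from Lemma 4.2 carries the factor $2i\nu^d\sin dc$, which is nonzero for $d=1,2$. Exponentials with distinct momenta are linearly independent over the polynomials. So the terms with any given momentum must cancel among themselves. We proceed in four steps.

*Step 1: the coupling.* Choose a constituent for which $\mathrm{Re}\,P_+$ is minimal. No collection of two or more constituents has the same momentum, and neither does another constituent of the same kind. Its term must therefore cancel against a constituent of the other kind. The product $P_+P_-$ equals $1$ for one kind and $4\cos^2c$ for the other. Hence $c=\pi/3$.

*Step 2: the spectrum.* Every constituent now has $P_+P_-=1$ and $(\mathrm{Re}\,P_+\,\mathrm{Re}\,P_-)^{1/2}>1/2$. For a collection of two or more, the Cauchy–Schwarz inequality gives
$$|P_+P_-|\ge\mathrm{Re}\,P_+\,\mathrm{Re}\,P_->1.$$
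Thus every constituent must cancel against a single constituent of the other kind. The spectrum consequently consists of triples $\kappa_j,\ \kappa_je^{\pm i\pi/3}$ with distinct $\kappa_j>0$, $j=1,\dots,N$.

Since $\sin c=\sin2c$, cancellation means that the polynomial $R_j$ of the eigenvalue $\kappa_j$ equals the constant $\nu b_j$. By Lemma 4.2, $\kappa_j$ is simple. If $\chi_j$ is its eigenvector, then
$$R_j=\chi_j^*G\chi_j/\chi_j^*J\chi_j$$
is real, so $\nu$ is real. Replacing $Q$ by $Q_\nu$, we may assume $\nu=1$. Then $R_j=b_j>0$.

*Step 3: the numbers $\kappa_j,b_j$ determine $Q$.* Use the eigenbasis $\chi_j,\psi_j,A\psi_j$ of $L$. Lemma 4.1(b) gives the columns $\psi_j$ and the rows $A\psi_j$ of $A$. The remaining entries have a row index $r\in\{\chi_j,\psi_j\}$ and a column index $s\in\{\chi_k,A\psi_k\}$. By (4.1) they are
$$A_{rs}=\frac{im\,g_r\,(f^*)_s}{e^{ic}\lambda_s-e^{-ic}\lambda_r}.$$
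The denominators have positive imaginary part. The entries at $(\chi_j,\chi_j)$ and $(\psi_j,A\psi_j)$ both equal $b_j$, so all these $g_r$ are nonzero.

Rescale $\chi_j$ and $\psi_j$ so that $g_r=1$. This leaves the entries just mentioned, and those in Lemma 4.1(b), unchanged. The numbers $\kappa_j,b_j$ now determine all $(f^*)_s$. Hence they determine the class of $(A,L)$, and with it $N_\pm$ and $Q$.

*Step 4: comparison with $\Omega_P$.* By Theorem NR, the point of $\Omega_P$ with parameters $(\xi,\theta)$ satisfies (ii) with $\nu=1$ and $T_0=\rho^2$. So Steps 2 and 3 apply to it. In $T_0$, the terms with $P_+P_-=1$ have coefficients $(\zeta_0-\zeta_0^2)b_j=b_j$. Comparison with (1.5) gives
$$\kappa_j=e^{\theta_j},\qquad b_j=2e^{\xi_j}\prod_{k\ne j}\left(\frac{\alpha(\theta_j-\theta_k)}{\beta(\theta_j-\theta_k)}\right)^{1/2}.$$
These take all possible values as $(\xi,\theta)$ ranges over $\mathcal P$. By Step 3, $Q\in\Omega_P$. ∎

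For $c=\pi/3$ the fields have period 3, so $h_3=h_0=h_1$. Hence every solution of (1.1) of the form (4.2) has $h=\tilde h$, and is a Tzitzeica $N$-soliton solution with parameters in $\mathcal P$. The theorem also describes $\Omega_P$ without action-angle variables: it is the set of points along whose entire orbit $\det(1+e^{i\pi/3}A)$ is real.

## 5 Complex positions and $l$-body clusters

Let $c=\pi/l$ with $l\geq3$, and let $(\xi,\theta)\in\mathcal P$. The following is a matrix form of the fusion procedure of [7]. To each $j\le N$ attach two *strings* $\sigma$, of lengths $d_\sigma=1$ and $d_\sigma=l-1$, and put
$$\kappa_\sigma=e^{\theta_j},\qquad \mu^\pm_\sigma=\kappa_\sigma e^{\pm id_\sigma c}.$$
For $\sigma\ne\sigma'$ define
$$f_{\sigma\sigma'}=\frac{(\mu_\sigma^+-\mu_{\sigma'}^+)(\mu_\sigma^--\mu_{\sigma'}^-)}{(\mu_\sigma^+-\mu_{\sigma'}^-)(\mu_\sigma^--\mu_{\sigma'}^+)}.$$
For strings attached to $j$ and $k$, this equals $1/\alpha(\theta_j-\theta_k)$ if the lengths are equal and $\beta(\theta_j-\theta_k)$ otherwise. Set
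$$\eta_\sigma=\varepsilon_\sigma e^{\xi_j}\prod_{\sigma'\ne\sigma}f_{\sigma\sigma'}^{-1/2},\qquad C_{\sigma'\sigma}=\eta_\sigma\frac{\mu_\sigma^+-\mu_\sigma^-}{\mu_\sigma^+-\mu_{\sigma'}^-},$$
where $\varepsilon_\sigma=1$ for short strings and $\varepsilon_\sigma=(-1)^{l-1}$ for long ones. On $\mathbb C^{lN}$, with basis $e_{\sigma,r}$, $1\le r\le d_\sigma$, define
$$Le_{\sigma,r}=\kappa_\sigma e^{i(2r-d_\sigma-1)c}e_{\sigma,r},\qquad Ae_{\sigma,r}=\begin{cases}e_{\sigma,r+1},&r<d_\sigma,\\ \sum_{\sigma'}C_{\sigma'\sigma}e_{\sigma',1},&r=d_\sigma.\end{cases}$$

**Proposition 5.1.** *The pair $(A,L)$ is admissible, and*
$$\tau_n(u,v)=\det(1+\zeta_nAE),\qquad E=\exp\big(-m(vL+uL^{-1})\big).$$

*Proof.* The operator $e^{ic}AL-e^{-ic}LA$ annihilates $e_{\sigma,r}$ for $r<d_\sigma$. It maps $e_{\sigma,d_\sigma}$ to a nonzero multiple of $\sum_{\sigma'}e_{\sigma',1}$. So it has rank one.

A principal submatrix of $A$ that meets a string without containing it has a zero row or column. For a union $S$ of strings, the minor is
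$$\prod_{\sigma\in S}(-1)^{d_\sigma-1}\det C_S=\prod_{\sigma\in S}(-1)^{d_\sigma-1}\eta_\sigma\prod_{\{\sigma,\sigma'\}\subset S}f_{\sigma\sigma'}.$$
The eigenvalues of $L^{\pm1}$ on a string add up to $\kappa_\sigma^{\pm1}\sin(d_\sigma c)/\sin c=\kappa_\sigma^{\pm1}$. Thus $E$ produces the dependence (1.4). Finally, $\zeta_n^{l-1}=-\zeta_n^{-1}$ cancels the sign $(-1)^{l-2}\varepsilon_\sigma=-1$ of each long string. The term with short strings $I$ and long strings $I'$ is therefore the $(I,I')$ term of (1.3). ∎

By Appendix A, the eigenvalues of $AE$ obey the equations of motion of the standard system, with complex positions, wherever these equations are nonsingular. This holds for generic parameters. Indeed, when the $2N$ numbers $|\eta_\sigma|^{1/d_\sigma}$ have widely different sizes, each string yields $d_\sigma$ eigenvalues near the vertices of a regular polygon, on its own circle. No ratio of two of them is then $1$ or $e^{2ic}$.

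A Demoulin soliton is thus a six-body cluster. By Theorem 4.3, for $l>3$ these motions do not come from the real phase space.

## 6 Singular world lines

Combining Proposition 3.1 with Lemma 4.1 gives a positivity property that is not visible in (1.3).

**Proposition 6.1.** *For $(\xi,\theta)\in\mathcal P$ and $|\varphi|<\pi-c$ we have $\tau(e^{i\varphi})>0$.*

*Proof.* The symmetry $I\leftrightarrow I'$ shows that $\tau(e^{i\varphi})$ is real, and clearly $\tau(1)>0$. By (3.1), a zero would make $-e^{-i\varphi}$ an eigenvalue of $L$. This number lies outside the sector of Lemma 4.1. ∎

Let $c=\pi/l$ with $l\ge3$, and put $r=\lceil l/2\rceil$. By symmetry and periodicity, each $\tau_n$ equals one of $\tau_1,\dots,\tau_r$. Define
$$\delta_j=\frac12\Big(\sum_{k>j}-\sum_{k<j}\Big)\ln\frac{\alpha(\theta_j-\theta_k)}{\beta(\theta_j-\theta_k)}.$$

**Theorem 6.2.** *The functions $\tau_1,\dots,\tau_{r-1}$ are positive. The zero set of $\tau_r$ consists of exactly $N$ curves for even $l$, and $2N$ curves for odd $l$. They are disjoint analytic graphs $y=y(t)$, $t\in\mathbb R$, with $|y'(t)|<1$. As $t\to\pm\infty$ they approach the lines*
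$$\xi_j(u,v)\pm\delta_j=s,\qquad j=1,\dots,N.$$
*Here $s=0$ for even $l$, while for odd $l$ the number $e^s$ takes the two values $(1+\sin c)/\cos c$ and $(1-\sin c)/\cos c$.*

*Proof.* For $1\le n<r$ we have $(2n-1)c<\pi-c$, so positivity follows from Proposition 6.1.

For odd $l$ we have $\zeta_r=-1$ and $\tau_{r+1}=\tau_{r-1}$, and we put $R=\tau_r$. For even $l$ we have $\zeta_r=-\zeta_0$. Then (1.5) gives $\tau_{r+1}=\tau_r=R^2$, where $R$ is $\rho$ with every $e^{\xi_j}$ replaced by its negative. In these two cases, (1.2) with $n=r$ becomes
$$RR_{uv}-R_uR_v=R^2-\tau_{r-1}^2,\qquad 2(RR_{uv}-R_uR_v)=R^2-\tau_{r-1},$$
respectively. At every zero of $R$ we therefore have $R_y^2-R_t^2=R_uR_v>0$. By the implicit function theorem, the zero set is locally a graph with $|y'|<1$. This bound lets each graph continue for all $t$, and distinct graphs cannot meet.

It remains to count the graphs, which we do for large $|t|$. The function $R$ is a polynomial in the quantities $e^{\xi_k(u,v)}$. If all $|\xi_k(u,v)|$ are large, one monomial dominates and $R\ne0$. So the zeros lie in $N$ windows $|\xi_j(u,v)|\le\text{const}$.

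Since $\xi_k(u,v)=\xi_k-m(y\cosh\theta_k-t\sinh\theta_k)$, these windows are disjoint for large $|t|$. In the $j$th window, as $t\to\pm\infty$, we have $\xi_k(u,v)\to\pm\infty$ for $k<j$ and $\xi_k(u,v)\to\mp\infty$ for $k>j$. Divide $R$ by its leading term in these other variables. By (1.3) and (1.5), the quotient converges, together with its $y$-derivative, to
$$1-F\quad(l\text{ even}),\qquad 1-\frac{2F}{\cos c}+F^2\quad(l\text{ odd}),\qquad F=e^{\xi_j(u,v)\pm\delta_j}.$$
These have one and two simple zeros, respectively, at the stated values of $F=e^s$. ∎

For the Demoulin $N$-soliton solution, $h$ is thus smooth and positive everywhere. The field $\tilde h$ is positive away from $N$ timelike curves, on which it has double poles. For $l=3$, the $2N$ curves were described in [1, Section 7]. The interpretation of such curves as world lines goes back at least to work on the Liouville equation [14].

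## 7 The $N=1$ case

For $N=1$ a point of $\Omega_{\rm m}$ has the form $(x,-x;p,p)$. The matrix $K$ has trace $0$ and determinant $-e^{2p}$, so $\theta=p$ and $\Sigma=e^{-p}K$. Taking the trace of the first matrices in (2.4) gives
$$\sinh x=\cos c\,\sinh\xi.$$
Furthermore, $\det(A\Sigma)=1$ and $\mathrm{Tr}(A\Sigma)=2W$, where $W=(\sinh^2x+\cos^2c)^{1/2}$. Hence (3.2) reads
$$\tau_n=2\gamma\big(W+\cos((2n-1)c)\big),\qquad \gamma=e^\xi/\cos c.$$
Since $W=\cos c\,\cosh\xi$, this agrees with (1.3). For $c=\pi/6$ we find
$$h=\frac{W}{W+\sqrt3/2},\qquad \tilde h=\frac{W}{W-\sqrt3/2}.$$
The singular line is $x(u,v)=0$, where the particle passes through its mirror image.

## 8 Concluding remarks

(i) (*Closed $N$-body equations*) On $\Omega_{\rm m}$ the antiparticles can be eliminated. Write $x_j=x_j^+$, and let a dot denote $\partial_u$ or $\partial_v$. Then (A.1) gives
$$\ddot x_j=-\dot x_j\Big[\sum_{k\ne j}\dot x_k\,(\ln\alpha)'(x_j-x_k)-\sum_k\dot x_k\,(\ln\beta)'(x_j+x_k)\Big].$$

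(ii) (*The factor $\Sigma$*) The real-valued Demoulin solitons cannot be written as in (4.2) with any continuous matrix function $A(u,v)$ having real spectrum, whatever the dynamics. By Theorem 6.2, $h_3=h_4$ has poles, so $T_3$ and $T_4$ would have a common zero. Then $\nu\zeta_3$ and $\nu\zeta_4$ would both be real, although their ratio is $e^{2ic}$. A modification such as the factor $\Sigma$ in (3.2) is therefore necessary.

(iii) (*Solitons of both charges*) Choose signs $s_1,\dots,s_N$ and replace $e^{\xi_j}$ by $s_je^{\xi_j}$. The proof of (3.2) still applies, with $\gamma$ multiplied by $s_1\cdots s_N$ and with $\Sigma$ acting as $\pm s_j$ on the eigenvector of $K$ for $\pm e^{\theta_j}$. So $\Omega_{\rm m}$ also describes solutions containing solitons of both charges, which Theorem 4.3 excludes from the standard system.

(iv) (*Limitations*) The submanifold $\Omega_{\rm m}$ is Lagrangian and $\tilde S_\pm$ vanish on it, whereas $\Omega_P$ is symplectic. The form $\sum d\xi_j\wedge d\theta_j$ makes the mirror dynamics Hamiltonian, but we have no explicit expression for it in terms of $(x,p)$. Breathers require nonreal $\theta_j$ and are not covered by Theorem 3.3.

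## Appendix A: The flows

We prove Proposition 2.1 by the projection method, as in [5, 6]. Write $r_j=X_{jj}$. Hamilton's equations for $\mathrm{Tr}\,X=\sum r_j$ give
$$\dot x_j=r_j,\qquad \dot p_j=-\frac12\sum_{k\ne j}(r_j+r_k)\,\partial_{x_j}\ln w_{jk}.$$
Also, $\frac{d}{ds}\ln V_j=\frac12\sum_{k\ne j}(r_j-r_k)\,\partial_{x_j}\ln w_{jk}$, where $s$ is the flow parameter. Hence they are equivalent to
$$\dot a_j=a_jr_j,\qquad \dot r_j=-\sum_{k\ne j}r_jr_k\,\partial_{x_j}\ln w_{jk}=\sum_{k\ne j}r_jr_k(1-w_{jk}^{-1})\frac{a_j+a_k}{a_j-a_k}.\tag{A.1}$$

On the other hand, the pair $(Ae^{sX},X)$ is admissible for all $s$. For small $s$ choose $U(s)$, with $U(0)=1$, such that $A(s)=U^{-1}Ae^{sX}U$ is diagonal. Put $X(s)=U^{-1}XU$ and $Y=U^{-1}\dot U$. Then
$$\dot A=AX+[A,Y],\qquad \dot X=[X,Y].$$
The first equation gives $\dot a_j=a_jX_{jj}$, and $Y_{jk}=a_jX_{jk}/(a_k-a_j)$ for $j\ne k$. The second then gives
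$$\dot X_{jj}=\sum_{k\ne j}X_{jk}X_{kj}\frac{a_j+a_k}{a_j-a_k}.$$
By (2.3), $X_{jk}X_{kj}=X_{jj}X_{kk}(1-w_{jk}^{-1})$. So $a_j(s)$ and $X_{jj}(s)$ solve (A.1). This calculation does not require the $a_j$ to be real.

Uniqueness for (A.1), together with (2.3), shows that the flow of $\mathrm{Tr}\,X$ acts on classes as $(A,X)\mapsto(Ae^{sX},X)$ for small $s$. By the group property, this holds as long as the flow exists. The pair $(A,X^{-1})$ is admissible with $c$ replaced by $-c$. The same argument, with $p$ and $s$ reversed, shows that the flow of $\mathrm{Tr}\,X^{-1}$ acts as $(A,X)\mapsto(Ae^{-sX^{-1}},X)$.

In particular, the spectrum of $X$ is conserved. This bounds the quantities $e^{\pm p_j}V_j$: for $X=L$ they are the positive summands of $\mathrm{Tr}\,L^{\pm1}$, and for $X=K$ they are, up to sign, the diagonal entries of the Hermitian matrices $K^{\pm1}$. Hence the velocities and the $V_j$ are bounded. Since $w_{jk}\ge\cos^2c$, so are all $w_{jk}$ and $p_j$. An orbit therefore stays in a compact subset of $\Omega$ for finite times, and the flows are complete.

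Composing the two flows in either order gives the class of $(AE,X)$. As this class determines the point, the flows commute. ∎
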